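\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\sM}{\mathsf M}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Fourier's law for an acoustic chain]{Fourier's Law for an Acoustic Chain with Poissonian Collisions and Thermostats}
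\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a harmonic chain of $n$ particles of two isotopes. Neighbouring particles collide elastically at Poisson times, and the extreme ones are coupled with Poissonian or Langevin thermostats. The bulk dynamics conserves energy, momentum and length, and sound travels with a positive speed. In one dimension such systems are expected to violate Fourier's law. We prove that correlations of the masses can restore it. Let the isotopes alternate in runs whose lengths have the tail exponent $\theta\in(1,2)$. For the chain with clamped ends Fourier's law holds if and only if $\theta<3/2$. In this range the temperature evolves according to the heat equation and its stationary profile is linear. For $\theta\ge3/2$ the conductivity diverges like $n^{2-3/\theta}$, up to logarithms. With free ends it diverges like $n^{1-1/\theta}$, up to a logarithm, for every $\theta$, even when the temperature obeys the heat equation.
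\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a chain of $n$ harmonic oscillators whose extreme particles are in contact with thermostats at temperatures $T_L$ and $T_R$. The thermostats are of the Poisson type studied by Komorowski and Olla in \cite{KO}, the Langevin thermostat being a limiting case. In the bulk, neighbouring particles collide elastically at Poisson times. A collision acts on the relative velocity of a pair as the flip of \cite{KO} acts on the velocity of one particle. It is the standard substitute for anharmonic forces, because it destroys integrability but preserves energy, momentum and length. We ask whether such a chain can obey Fourier's law. That is, can the stationary current $J_n$ behave like $\kappa(T_L-T_R)/n$ with $0<\kappa<\infty$, and can the temperature follow the heat equation?

The expected answer is negative. A one-dimensional system that conserves momentum and carries sound should have a divergent conductivity, see \cite{LLP,Dhar,Spohn}. For equal masses this is a theorem: the Green--Kubo integral diverges \cite{BBO} and the temperature solves a fractional heat equation with the generator $-|\Delta|^{3/4}$ \cite{JKO}. The effect of a thermostat has been identified in the kinetic limit in \cite{KORS,KO} and in the superdiffusive limit in \cite{KO25,KO26}. Normal diffusion with conserved momentum has been proved for non-acoustic chains \cite{KO17}, in which the speed of sound is zero. Accordingly, the review \cite{BBJKO} singles out a positive speed of sound as the crucial condition for superdiffusion.

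It is an old question whether disorder changes this picture. For the disordered Fermi--Pasta--Ulam chain a finite conductivity was reported numerically in \cite{LZH}, but the anomaly reappeared in the larger simulations of \cite{DS}. In a disordered harmonic chain without collisions the order of the current depends on the boundary conditions, see \cite{RG,CL,Ver,Dhar01,AH}. According to the physics literature it can also be tuned by correlations or heavy tails of the disorder, even to $1/n$, see \cite{AOI,HM,HG}. The modes of such a chain do not exchange energy, however, and there is no heat equation. The disordered chains with noise studied in \cite{B,DVL,BH} do not conserve momentum.

We show that disorder can restore Fourier's law, and we find the threshold at which this happens. The masses take two values, which alternate in runs of independent lengths $\ell$, with $\bP[\ell>t]$ of order $t^{-\theta}$ and $1<\theta<2$. The medium is thus bounded, stationary and ergodic, and the speed of sound equals one. For $\theta<3/2$ we prove the diffusive hydrodynamic limit with Dirichlet boundary conditions and the linearity of the stationary profile. The conductivity $nJ_n/(T_L-T_R)$ behaves as follows, the powers of $n$ being exact up to logarithms.
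\[
\begin{array}{l|ccc}
 & 1<\theta<3/2 & \theta=3/2 & 3/2<\theta<2\\ \hline
\text{clamped ends} & \text{tends to }\kappa\in(0,\infty) & \text{between $\log n$ and $\log^3n$} & n^{2-3/\theta}\\
\text{free ends} & n^{1-1/\theta} & n^{1/3} & n^{1-1/\theta}
\end{array}
\]
To our knowledge this is the first proof of Fourier's law and of the heat equation for a momentum conserving chain with a positive speed of sound. The first row also shows that the conservation laws alone do not determine the anomalous exponent, since every value in $(0,1/2)$ occurs. The second row shows that the heat equation does not by itself imply Fourier's law for the current. A free end absorbs long waves efficiently, and a small number of them carry the energy directly from one thermostat to the other.

The threshold has a simple explanation. Collisions scatter a phonon of frequency $\om$ at a rate of order $\om^2$. With equal masses the phonon covers the distance $\om^{-2}$ in the meantime, and the diffusivity $\int_0^1\om^2\om^{-4}d\om$ is infinite. In our medium it is confined by Anderson localization to the shorter distance $\om^{-\theta}$. The integral becomes $\int_0^1\om^{2-2\theta}d\om$, which is finite exactly when $\theta<3/2$.

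The chain is not translation invariant, so the Fourier--Wigner method of \cite{KO,JKO} is not available. Instead we represent the second moments by a resistor network with long range conductances. A symmetric stochastic matrix of this kind was used for self-consistent reservoirs in \cite{BLL}. The long conductances are estimated through products of dissipative transfer matrices, by the perturbed test function method \cite{PSV}. Fractional powers of the frequency are known to govern wave attenuation in media with long range correlations, see \cite{GS}. The network is homogenized along the usual variational lines \cite{Biskup}, with one change: distance has to be counted in runs rather than in sites. The lower bounds for $\theta\ge3/2$ come from a spectral formula for the Dirichlet form of the network, tested on wave packets at all scales.

Our results concern mean energies. In the anomalous regimes we determine the exponent of the current, but not its exact asymptotics. The macroscopic equation for $\theta\ge3/2$ is left open.

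\section{Preliminaries and formulation of the main results}

\subsection{Notation}

We write $\nabla f_x=f_x-f_{x-1}$. A vector $(f_a)_{a=0}^n$ is identified with the piecewise linear function on $[0,1]$ that equals $f_a$ at $a/n$. The Hilbert norm of a vector is $|\cdot|$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Constants $c,C>0$ may depend on the parameters of the model and on fixed test functions, but not on $n$. For positive random variables, $Z_n\preceq Z_n'$ means that $Z_n/Z_n'$ is bounded in probability.

\subsection{The masses}

Fix $\sigma\in(0,1)$, $\theta\in(1,2)$ and a random positive integer $\ell$ such that
\begin{equation}\label{tail}
\lim_{t\to\infty}t^\theta\,\bP[\ell>t]\in(0,\infty).
\end{equation}
The sequence $(m_x)_{x\in\bbZ}$ consists of alternating runs of the values $1-\sigma$ and $1+\sigma$, whose lengths are independent copies of $\ell$. We take the stationary version of this renewal process, with law $\bP$ and expectation $\bE$. It is ergodic under the shifts $\Theta_a$, $a\in\bbZ$, and $\bE m_x=1$.

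The \emph{bond} $a$ joins the sites $a$ and $a+1$. It is a \emph{renewal bond} if $m_a=1+\sigma$ and $m_{a+1}=1-\sigma$. Renewal bonds cut $\bbZ$ into \emph{cycles}, each made of a light and a heavy run. The length $\Lambda=\ell+\ell'\ge2$ of a cycle has mean $\bar\Lambda=2\bE\ell$. Let $\nu_0=0$, let $\nu_a-\nu_{a-1}$ be the indicator that $a$ is a renewal bond, and put $\xi_a=\bar\Lambda\nu_a$. Then $\xi_a/a\to1$ a.s., as $|a|\to\infty$.

\subsection{The chain coupled with Poisson type thermostats}

The particles $x=1,\dots,n$, where $n\ge2$, have masses $m_x$ and velocities $v_x$. We set $v_0=v_{n+1}=0$. The bonds $a=0,\dots,n$ have stretches $r_a$, and those with $0<a<n$ are called \emph{inner}. A bond that carries a spring is called \emph{elastic}. There are two boundary conditions.
\begin{itemize}
\item \emph{Clamped ends}: all bonds are elastic and $\sum_{a=0}^nr_a=0$.
\item \emph{Free ends}: only the inner bonds are elastic and $r_0=r_n=0$.
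\end{itemize}
The Hamiltonian part of the dynamics is
\begin{equation}\label{ham}
\dot r_a=v_{a+1}-v_a\quad(a\text{ elastic}),\qquad m_x\dot v_x=r_x-r_{x-1}.
\end{equation}
Each inner bond has a Poisson clock of intensity $\ga>0$. When it rings, the two particles collide elastically:
\[
v_a\mapsto v_a+\frac{2m_{a+1}(v_{a+1}-v_a)}{m_a+m_{a+1}},\qquad
v_{a+1}\mapsto v_{a+1}-\frac{2m_a(v_{a+1}-v_a)}{m_a+m_{a+1}}.
\]
The thermostats are those of \cite{KO}, with parameters $\tilde\ga>0$ and $\mu>1/2$. At the times of a Poisson process of intensity $\tilde\ga\mu$,
\[
v_1\mapsto\Big(1-\frac1\mu\Big)v_1+\frac{\sqrt{2\mu-1}}{\mu}\,\tilde v,
\]
where $\tilde v$ is a fresh $\mathcal N(0,T_L/m_1)$ variable. The velocity $v_n$ is treated in the same way, with the variance $T_R/m_n$. All clocks and Gaussian variables are independent. We allow $\mu=\infty$, which stands for the Langevin term $-\tilde\ga v_1dt+(2\tilde\ga T_L/m_1)^{1/2}dw$ and its analogue at $x=n$.

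The configurations $X=(r,v)$ form a Euclidean space $\cH_n$, with
\[
|X|^2=\sum_ar_a^2+\sum_xm_xv_x^2 .
\]
The energy of the site $x$ is $\mathfrak e_x=(m_xv_x^2+r_x^2)/2$, with $r_0^2/2$ added to $\mathfrak e_1$. For $\varphi\in L^2[0,1]$ let $\iota_n\varphi$ be the symmetric operator on $\cH_n$ given by
\[
\langle X,(\iota_n\varphi)X\rangle=2\sum_{x=1}^n\mathfrak e_x\; n\!\int_{(x-1)/n}^{x/n}\varphi(u)du .
\]
We have $\|\iota_n\varphi\|_2^2\le3n\int\varphi^2$ and $(2n)^{-1}\tr(\iota_n\varphi\,\iota_n\psi)\to\int\varphi\psi$.

The expectation over the dynamics, for fixed masses, is $\bbE$. The matrix of second moments is $\Sigma_n(t)=\bbE[X(t)\otimes X(t)]$. By Proposition \ref{prop:ness} below there is a unique stationary law. We denote its matrix of second moments by $\Sigma_n^{\rm ss}$. The stationary current $J_n$ is the mean energy supplied by the left thermostat per unit time.

\subsection{The initial conditions}

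The initial law may depend on the masses. We assume that there is a non-random $T_{\rm ini}\in L^2[0,1]$ such that, $\bP$-a.s., for all $\varphi\in C[0,1]$,
\begin{equation}\label{ini}
\sup_n\frac1n\|\Sigma_n(0)\|_2^2<\infty,\qquad
\frac1n\sum_{x=1}^n\varphi\Big(\frac xn\Big)\bbE\,\mathfrak e_x(0)\to\int_0^1\varphi\,T_{\rm ini}\,du .
\end{equation}
Hypotheses of this type are used in \cite{JKO,KO25}. They hold, for instance, for the centered Gaussian law with covariance $\iota_nT_{\rm ini}$, where $T_{\rm ini}\ge0$.

\subsection{The main results}

\begin{thm}\label{thm:normal}
Suppose that $1<\theta<3/2$. The constant $\kappa$ defined in \eqref{kappa} belongs to $(0,\infty)$ and depends only on $\sigma$, $\ga$ and the law of $\ell$. The following limits hold in $\bP$-probability, as $n\to\infty$.
\begin{itemize}
\item[i)] For either boundary condition, under \eqref{ini}, for any $\varphi\in C[0,1]$ and $t_*>0$,
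\[
\sup_{t\le t_*}\Big|\frac1n\sum_{x=1}^n\varphi\Big(\frac xn\Big)\bbE\,\mathfrak e_x(n^2t)-\int_0^1\varphi(u)T(t,u)du\Big|\to0,
\]
where
\[
\partial_tT=\kappa\,\partial_u^2T,\qquad T(t,0)=T_L,\quad T(t,1)=T_R,\quad T(0,\cdot)=T_{\rm ini}.
\]
\item[ii)] For either boundary condition $n^{-1}\|\Sigma_n^{\rm ss}-\iota_nT_{\rm ss}\|_2^2\to0$, where $T_{\rm ss}(u)=T_L+(T_R-T_L)u$.
\item[iii)] For clamped ends $nJ_n\to\kappa(T_L-T_R)$.
\end{itemize}
\end{thm}

Part ii) says that the stationary temperature profile is linear and that the second moments are in local equilibrium. The theorem is proved in Section \ref{sec:normal}.

\begin{thm}\label{thm:anom}
Suppose that $T_L>T_R$.
\begin{itemize}
\item[i)] For clamped ends and $\theta=3/2$ we have $\log n\preceq nJ_n\preceq\log^3n$.
\item[ii)] For clamped ends and $3/2<\theta<2$ we have
$n^{2-3/\theta}\preceq nJ_n\preceq n^{2-3/\theta}\log^2n$.
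\item[iii)] For free ends and $1<\theta<2$ we have $n^{1-1/\theta}\preceq nJ_n\preceq n^{1-1/\theta}\log n$.
\end{itemize}
\end{thm}

The proof occupies Section \ref{sec:anom}.

\begin{remark}[The chain is acoustic]
The mean configuration is $\bar X(t)=e^{tB}\bar X(0)$, where $B$ is given by \eqref{B} below and $e^{tB}$ is a contraction. If $\bar X(0)$ is sampled from smooth, compactly supported profiles, then $|B\bar X(t)|^2\le|B\bar X(0)|^2\le C/n$. Hence the interpolations of $\bar X(nt)$ are locally bounded in $H^1$ as functions of $(t,u)$. By the ergodic theorem their limits solve $\partial_t r=\partial_uv$, $\partial_tv=\partial_ur$. So for every $\theta$ sound propagates in the bulk, without damping on the hyperbolic scale, with speed one.
\end{remark}

\section{The second moments and the associated network}

All estimates of this section are uniform in the masses.

\subsection{The equation for the second moments}

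Define $d_a\in\cH_n$ by $\langle d_a,X\rangle=v_{a+1}-v_a$ and let $e_a=d_a/|d_a|$. A collision on the bond $a$ is the reflection $X\mapsto X-2\langle e_a,X\rangle e_a$. The thermostats act on the components of $X$ along $e_0$ and $e_n$. Put $g_a=2\ga$ for inner bonds, $g_0=g_n=\tilde\ga$, and
\[
\eta_a=\frac{g_a}{|d_a|^2},\qquad D_f=\sum_{a=0}^ng_af_a\,e_a\otimes e_a,\qquad D=D_1 .
\]
Note that $c\le\eta_a\le C$. Let $A$ be the skew-symmetric generator of \eqref{ham} and let $B=A-D$. The equation $\dot X=BX$ reads
\begin{equation}\label{B}
\dot r_a=v_{a+1}-v_a\ \ (a\text{ elastic}),\qquad m_x\dot v_x=\nabla s_x,\qquad s_a:=r_a+\eta_a(v_{a+1}-v_a).
\end{equation}
With $\Pi(r,v)=(r,-v)$ we have $B^*=\Pi B\Pi$ and $\Pi e_a=-e_a$. Computing the mean change of $X\otimes X$ at each kind of jump, we get
\begin{equation}\label{Sigma}
\dot\Sigma=B\Sigma+\Sigma B^*+2D_\tau ,
\end{equation}
where $\tau_a=\langle e_a,\Sigma e_a\rangle$ for inner bonds,
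\begin{equation}\label{tau}
\tau_0=\frac1{2\mu}\langle e_0,\Sigma e_0\rangle+\Big(1-\frac1{2\mu}\Big)T_L ,
\end{equation}
and $\tau_n$ is defined likewise with $e_n$ and $T_R$.

Denote by $\cL\Sigma$ the right side of \eqref{Sigma} for $T_L=T_R=0$. In that case $X(t)=\Gamma_tX(0)$ with a random contraction $\Gamma_t$, and $e^{t\cL}\Sigma=\bbE[\Gamma_t\Sigma\Gamma_t^*]$. Thus $e^{t\cL}$ preserves positivity and contracts both $\|\cdot\|$ and $\|\cdot\|_2$. The Hilbert--Schmidt adjoint of $\cL$ is $\cL^*F=\Pi\,\cL(\Pi F\Pi)\,\Pi$.

The next lemma uses only the bounds on $m_x$ and $\eta_a$. It is proved in Section \ref{sec:pf1}.

\begin{lemma}\label{lm:damp}
\begin{itemize}
\item[i)] For $t>0$ and any bond $a$ we have $\|e^{tB}\|_2^2\le Cn\,t^{-1/2}$ and $|e^{tB}e_a|^2\le Ct^{-1/2}$.
\item[ii)] If $a$ is elastic and $Y_\om=(i\om-B)^{-1}e_a$, then $\int_0^\Om\langle Y_\om,DY_\om\rangle d\om\le C\Om^3$ for all $\Om>0$.
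\end{itemize}
\end{lemma}

\subsection{The conductances}

By Lemma \ref{lm:damp} the matrix $B$ is stable. Therefore
\[
W[f]=\int_0^\infty e^{tB}\,2D_f\,e^{tB^*}dt
\]
is the unique solution of $BW+WB^*+2D_f=0$. The map $W$ preserves positivity and $W[1]=I$, so $\|W[f]\|\le\max|f_a|$. Define
\begin{equation}\label{cab}
c_{ab}=2g_ag_b\int_0^\infty\langle e_a,e^{tB}e_b\rangle^2dt,\qquad 0\le a,b\le n .
\end{equation}
From $B^*=\Pi B\Pi$ and $W[1]=I$ we get
\begin{equation}\label{sumrule}
c_{ab}=c_{ba},\qquad g_a\langle e_a,W[f]e_a\rangle=\sum_bc_{ab}f_b,\qquad\sum_bc_{ab}=g_a .
\end{equation}
We regard the bonds as the nodes of a network with conductances $c_{ab}$. Its Dirichlet form and its effective conductance are
\[
\cE_n(f,f')=\sum_{a<b}c_{ab}(f_b-f_a)(f'_b-f'_a),\qquad
\cC_n=\min\{\cE_n(f):f_0=0,\ f_n=1\},
\]
where $\cE_n(f)=\cE_n(f,f)$. The same objects without the edge $(0,n)$ are denoted by $\cE_n^\circ$ and $\cC_n^\circ$. Thus $\cC_n=c_{0n}+\cC_n^\circ$. Since $|\langle e_{a-1},e_a\rangle|\ge c$ and $\|B\|\le C$, we have
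\begin{equation}\label{ell}
c_{a-1,a}\ge c,\qquad\text{hence}\qquad\cE_n^\circ(f)\ge c\sum_{x=1}^n(\nabla f_x)^2 .
\end{equation}

\begin{lemma}\label{lm:loc}
There are functions $c^\infty_{ab}$ of the masses, $a,b\in\bbZ$, independent of the thermostats and of the boundary condition, such that $c_{ab}^\infty\circ\Theta_x=c^\infty_{a+x,b+x}$ and
\[
\sum_{b\in\bbZ}|c_{ab}-c_{ab}^\infty|\le C\big(1+\min(a,n-a)\big)^{-1/2},\qquad0\le a\le n .
\]
Here $c_{ab}=0$ for $b\notin[0,n]$.
\end{lemma}

\begin{proof}
Consider chains on two intervals whose ends are farther than $R$ from $a$. The matrix $B$ is bounded and couples only neighbours, so the vectors $B^ke_a$, $k\le R/2$, are the same in both chains. Expanding the exponential we see that, for $t\le cR$, both vectors $e^{tB}e_a$ lie within $Ce^{-cR}$ of a common vector supported away from the ends. In either chain the times $t>cR$ contribute $g_a|e^{cRB}e_a|^2\le CR^{-1/2}$ to $\sum_bc_{ba}$. So the two rows $(c_{ab})_b$ differ by at most $CR^{-1/2}$ in $\ell^1$. It remains to let one of the intervals increase to $\bbZ$.
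\end{proof}

\subsection{The stationary state}

Let $\varrho=[\tilde\ga(2\mu-1)]^{-1}$, with $\varrho=0$ for $\mu=\infty$. This is the contact resistance of a Poissonian thermostat.

\begin{prop}\label{prop:ness}
The chain has a unique stationary law, and $\Sigma_n^{\rm ss}=W[\tau]$. The vector $\tau$ minimizes $\cE_n^\circ$ among the vectors with the same end values. Moreover,
\begin{equation}\label{J}
T_L-\tau_0=\tau_n-T_R=\varrho J_n,\qquad J_n=\frac{T_L-T_R}{\cC_n^{-1}+2\varrho}.
\end{equation}
\end{prop}

\begin{proof}
A stationary solution of \eqref{Sigma} equals $W[\tau]$. By \eqref{sumrule},
\[
\sum_bc_{ab}(\tau_a-\tau_b)=g_a\big(\tau_a-\langle e_a,\Sigma e_a\rangle\big).
\]
The right side is the rate at which the bond $a$ changes the mean energy $\frac12\tr\Sigma$. It vanishes for inner bonds, equals $J_n$ for $a=0$, and hence equals $-J_n$ for $a=n$. So $\tau$ is harmonic at the inner bonds and $J_n=\cC_n(\tau_0-\tau_n)$. Together with \eqref{tau} this gives \eqref{J}.

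For $T_L=T_R=0$ the same computation shows that $\ker\cL=\{0\}$. Since $\cL I\le0$, the matrices $e^{t\cL}I$ decrease to an element of $\ker\cL$. Therefore $e^{t\cL}\to0$. Two solutions driven by the same noise differ by $\Gamma_t(X(0)-X'(0))$. So for large $t$ the transition semigroup strictly contracts the quadratic Wasserstein distance. This gives a stationary law with finite second moments, and the same coupling shows that it attracts every initial law.
\end{proof}

The following lemma provides local equilibrium.

\begin{lemma}\label{lm:LE}
Let $f^n\to f$ uniformly on $[0,1]$. Let $Z_n$ be symmetric operators on $\cH_n$ with $\sup_n\|Z_n\|<\infty$ and $\|BZ_n+Z_nB^*+2D_{f^n}\|_2=o(\sqrt n)$. Then $\|Z_n-\iota_nf\|_2=o(\sqrt n)$. In particular this holds for $Z_n=W[f^n]$.
\end{lemma}

\begin{proof}
The operator $B\,\iota_nf+\iota_nf\,B^*+2D_{f^n}$ is the compression to $\cH_n$ of a band matrix whose entries are uniformly $o(1)$. For clamped ends we use here that the constant stretch is annihilated by \eqref{B} and by its adjoint. Hence $Z=Z_n-\iota_nf$ satisfies $\|BZ+ZB^*\|_2=o(\sqrt n)$. Integrating the derivative of $e^{tB}Ze^{tB^*}$ we get
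\[
\|Z\|_2\le\|Z\|\,\|e^{tB}\|_2+t\,\|BZ+ZB^*\|_2\le C\sqrt n\,t^{-1/4}+t\,o(\sqrt n).
\]
Let first $n\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Scattering of long waves by the masses}

By the Plancherel identity $c_{ab}=\int_0^\infty c_{ab}(\om)d\om$, where
\[
c_{ab}(\om)=\frac2\pi\,g_ag_b\,\big|\langle e_a,(i\om-B)^{-1}e_b\rangle\big|^2=c_{ba}(\om).
\]

\subsection{The transfer matrices}

For a solution of \eqref{B} proportional to $e^{i\om t}$ we have
\begin{equation}\label{rec}
v_{a+1}-v_a=\zeta_as_a,\qquad s_x-s_{x-1}=i\om m_xv_x,\qquad\zeta_a=\frac{i\om}{1+i\om\eta_a}.
\end{equation}
At a free end $\zeta_0=1/\eta_0$ instead. In all cases $\re\zeta_a=\eta_a|\zeta_a|^2$. The vectors $U_x=(v_x,s_x)\in\bbC^2$ satisfy
\[
U_x=M_xU_{x-1},\qquad M_x=\begin{pmatrix}1&\zeta_{x-1}\\ i\om m_x&1+i\om m_x\zeta_{x-1}\end{pmatrix},\qquad\det M_x=1 .
\]
The flux $Q(U)=\re(v\bar s)\le|U|^2$ increases along a solution:
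\begin{equation}\label{flux}
Q(U_{a+1})-Q(U_a)=q_a:=\re\zeta_a\,|s_a|^2=\eta_a|v_{a+1}-v_a|^2 .
\end{equation}
If $x$ and $x+1$ are inner bonds, then $q_x+q_{x+1}\ge c\,\om^2(1+\om^2)^{-1}(|s_x|^2+|s_{x+1}|^2)$. Also $|v_{x+1}|\le C\om^{-1}(|s_x|+|s_{x+1}|)$ and $Q(U_x)\le|v_{x+1}||s_{x+1}|$. Consequently, if $Q(U_x)\ge0$, then
\begin{align}
Q(U_{x+2})&\ge c\,\om^4|U_x|^2&&\text{for }0<\om\le1,\label{two1}\\
Q(U_{x+2})&\ge\Big(1+\frac{c\,\om^3}{1+\om^2}\Big)Q(U_x)&&\text{for all }\om>0.\label{two2}
\end{align}

In the next lemma all bonds of $\bbZ$ are treated as inner ones. The products $\sM_1,\sM_2,\dots$ of the matrices $M_x$ over consecutive cycles are then i.i.d. The lemma says that the localization length is of order $\om^{-\theta}$. Its proof is given in Section \ref{sec:pf2}.

\begin{lemma}\label{lm:TM}
There exists $\om_*\in(0,1)$ such that for $0<\om\le\om_*$:
\begin{itemize}
\item[i)] $\bE\|M_{y+k}\cdots M_{y+1}\|^4\le C$ for $y\in\bbZ$ and $1\le k\le\om^{-\theta}$. The same is true if all $\eta_a$ are replaced by $0$.
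\item[ii)] $\bE|\sM_N\cdots\sM_1U|^{-1/2}\le Ce^{-c\,\om^\theta N}|U|^{-1/2}$ for $N\ge1$ and any non-random $U\ne0$ with $Q(U)\ge0$.
\end{itemize}
\end{lemma}

\subsection{The tail of the conductances}

\begin{prop}\label{prop:tail}
For any elastic bond $a$ and any $N\ge2$,
\begin{equation}\label{tailc}
\bE\sum_{b:\,|\nu_b-\nu_a|\ge N}c_{ab}\le C\Big(\frac{\log N}N\Big)^{3/\theta}.
\end{equation}
The same bound holds for $c^\infty_{ab}$. If $a$ is a free end, it holds with the exponent $1/\theta$.
\end{prop}

\begin{proof}
By \eqref{sumrule} we may suppose that $N$ is large. We treat $b>a$. The case $b<a$ follows by reflection, which only interchanges the order of the two runs in a cycle. This order plays no role in the proof of Lemma \ref{lm:TM}.

Let $(U_x)_{x\ge0}$ solve \eqref{rec} with $U_0=(0,1)$, all bonds $a\ge1$ being treated as inner. Then $Q(U_x)=\sum_{b<x}q_b$. We claim that
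\begin{equation}\label{cut}
\sum_{b\ge x}c_{ab}(\om)\le\frac1{2\pi}\,\frac{q_a}{Q(U_x)}\le\frac1{2\pi},\qquad0\le a<x\le n .
\end{equation}
Indeed, take complex $y_b$ with $\sum_{b\ge x}|y_b|^2=1$ and put
\[
X=(i\om-B)^{-1}\sum_{b\ge x}y_b\sqrt{g_b}\,e_b,\qquad z_b=\sqrt{g_b}\,\langle e_b,X\rangle .
\]
Since $\re\langle X,(i\om-B)X\rangle=\langle X,DX\rangle$, we have $\sum_b|z_b|^2\le(\sum_{b\ge x}|z_b|^2)^{1/2}$. Hence $\sum_{b<x}|z_b|^2\le1/4$. The forcing does not act on the particles $1,\dots,x-1$. So $|z_b|^2$ is proportional to $q_b$ for $b<x$, and $|z_a|^2\le q_a/(4Q(U_x))$. The supremum over $y$ yields \eqref{cut}.

Let $t_0<t_1<\dots$ be the renewal bonds larger than $a$. The sum in question runs over $b\ge t_{N-1}$ and is empty if $t_{N-1}>n$. Denote it, at the frequency $\om$, by $S(\om)$. By \eqref{flux} and \eqref{cut},
\[
S(\om)\le Q(U_{t_0})/Q(U_{t_{N-1}})\le1 .
\]
For $\om\ge\om_*$ estimate \eqref{two2} gives $S(\om)\le(1+c\,\om)^{1-N}$, and so $\int_{\om_*}^\infty S\,d\om\le Ce^{-cN}$. For $\om\le\om_*$ we take the fourth root of the ratio and use \eqref{two1}:
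\[
S(\om)\le C\om^{-1}|U_{t_0}|^{1/2}|U_{t_{N-2}}|^{-1/2}.
\]
The cycles following $t_0$ are independent of $U_{t_0}$. Thus Lemma \ref{lm:TM} ii) gives $\bE S(\om)\le C\om^{-1}e^{-c\,\om^\theta N}$. Choose $\Om=(K\log N/N)^{1/\theta}$ with $K$ so large that $\int_\Om^\infty\bE S\,d\om\le CN^{-3}$. The frequencies below $\Om$ contribute at most $C\Om^3$ if $a$ is elastic, by Lemma \ref{lm:damp} ii), and at most $\Om$ in any case. The bound for $c^\infty_{ab}$ follows from stationarity, Lemma \ref{lm:loc} and the Fatou lemma.
\end{proof}

Since $\nu_n/n\to1/\bar\Lambda$, the proposition with $a=0$ shows that
\begin{equation}\label{c0n}
c_{0n}\preceq\Big(\frac{\log n}n\Big)^{3/\theta}\ \text{(clamped ends)},\qquad
c_{0n}\preceq\Big(\frac{\log n}n\Big)^{1/\theta}\ \text{(free ends)}.
\end{equation}

\section{The case $\theta<3/2$: normal conduction}\label{sec:normal}

Throughout this section $3/\theta>2$. Summation by parts in \eqref{tailc} gives
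\begin{equation}\label{UI}
\lim_{N\to\infty}\ \sup_{n}\ \sup_{0<a<n}\ \bE\sum_{b:\,|\nu_b-\nu_a|\ge N}(c_{ab}+c_{ab}^\infty)(1+|\xi_b-\xi_a|)^2=0 .
\end{equation}

\subsection{The conductivity}

Call a sequence $\Phi=(\Phi_a)_{a\in\bbZ}$ of functions of the masses a \emph{coordinate} if
\[
\Phi_0=0,\qquad\Phi_{a+1}-\Phi_a=\Phi_1\circ\Theta_a,\qquad\Phi_1\in L^2(\bP),\qquad\bE\Phi_1=1 .
\]
For example, $\xi$ is a coordinate. For $1\le R\le\infty$ put $[\Phi]_R^2=\bE\sum_{0<b\le R}c_{0b}^\infty\Phi_b^2$ and define
\begin{equation}\label{kappa}
\kappa=\inf_\Phi\,[\Phi]_\infty^2,\qquad\kappa_R=\inf_\Phi\,[\Phi]_R^2 ,
\end{equation}
the infima being taken over coordinates. By \eqref{ell} and \eqref{UI} we have $c\le\kappa\le[\xi]_\infty^2<\infty$.

\begin{lemma}\label{lm:corr}
\begin{itemize}
\item[i)] For finite $R$ the infimum $\kappa_R$ is attained at some $\Phi^R$, and a.s.
\begin{equation}\label{const}
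\sum_{a\le x<b,\ b-a\le R}c_{ab}^\infty(\Phi^R_b-\Phi^R_a)=\kappa_R,\qquad x\in\bbZ .
\end{equation}
Moreover, $\kappa_R\to\kappa$ as $R\to\infty$.
\item[ii)] For each $\eps>0$ there is a bounded function $h$ of the masses such that the coordinate $\Phi_a=\xi_a-h\circ\Theta_a+h$ satisfies $[\Phi]_\infty^2\le\kappa+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
i) For finite $R$ the norm $[\Phi]_R$ is equivalent to the $L^2$ norm of $\Phi_1$, so a minimizer exists. Let $j$ be the left side of \eqref{const} at $x=0$. By stationarity, the first variation of $[\Phi^R]_R^2$ under $\Phi^R_1\mapsto\Phi^R_1+\delta$ equals $2\bE[j\delta]$. It vanishes for all centered $\delta$, so $j$ is constant. Its value is $\bE[j\Phi_1^R]=\kappa_R$.

The functions $\Phi_1^R$ are bounded in $L^2$. A weak limit point defines a coordinate $\Phi^*$. By lower semicontinuity $[\Phi^*]_{R'}^2\le\lim_R\kappa_R$ for every finite $R'$. Hence $\kappa_R\to\kappa=[\Phi^*]_\infty^2$.

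ii) By the ergodic theorem $\Psi_b:=\Phi_b^*-\xi_b=o(|b|)$ a.s. Therefore, for $\delta>0$,
\[
h=\sup_b\big(\Psi_b-\delta|\xi_b|\big)
\]
is finite and non-negative. We have $\Psi_a+h\circ\Theta_a=\sup_b(\Psi_b-\delta|\xi_b-\xi_a|)$, and so
\[
|\Psi_a+h\circ\Theta_a-h|\le\delta|\xi_a| .
\]
This means that $\Phi_a=\xi_a-h\circ\Theta_a+h$ satisfies $[\Phi-\Phi^*]_\infty\le\delta[\xi]_\infty$. Replacing $h$ by $\min(h,K)$ does not increase the absolute values of its increments. We conclude by dominated convergence, taking $\delta$ small and then $K$ large.
\end{proof}

\subsection{The limit of the Dirichlet forms}

Consider
\[
\mathcal R_n=\frac1n\sum|c_{ab}-c^\infty_{ab}|(1+|\xi_b-\xi_a|)^2,
\]
where the sum runs over the edges of $\cE_n^\circ$. Each such edge contains an inner bond. The terms with $|\nu_b-\nu_a|<N$ contribute at most $CN^2n^{-1/2}$ by Lemma \ref{lm:loc}, and the others are controlled by \eqref{UI}. Thus $\bE\mathcal R_n\to0$.

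To prove convergence in probability it is enough to extract from any subsequence an a.s.\ convergent one. In view of \eqref{c0n} we may therefore assume, for the rest of the section, that a.s.
\begin{equation}\label{as}
\mathcal R_n\to0,\qquad c_{0n}\to0,\qquad\text{and}\qquad nc_{0n}\to0\ \text{ for clamped ends}.
\end{equation}

\begin{prop}\label{prop:Gamma}
The following holds for almost every realization of the masses.
\begin{itemize}
\item[i)] If $f^n_0$ and $n\cE_n^\circ(f^n)$ are bounded, then $(f^n)$ is relatively compact in $C[0,1]$. If, in addition, $f^n\to f$ uniformly, then $f\in H^1(0,1)$ and
\[
\liminf n\cE_n^\circ(f^n)\ge\kappa\int_0^1(f')^2du .
\]
\item[ii)] For $\varphi\in C^2[0,1]$ there are $\varphi^n\to\varphi$ uniformly, with the same end values as $\varphi$, such that $n\cE_n^\circ(\varphi^n)\to\kappa\int(\varphi')^2$. For any $f^n\to f$ as in i),
\[
n\cE_n^\circ(f^n,\varphi^n)\to\kappa\int_0^1f'\varphi'du .
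\]
\end{itemize}
The statements about $f^n$ hold along subsequences as well.
\end{prop}

\begin{proof}
i) By \eqref{ell} the sequence is bounded in $H^1$. Fix a finite $R$ and $\psi\in C_c^1(0,1)$. For $0<b-a\le R$ put
\[
y_{ab}=n(f_b^n-f_a^n),\qquad z_{ab}=\psi(a/n)(\Phi_b^R-\Phi_a^R).
\]
Both $\sum y_{ab}^2$ and $\sum z_{ab}^2$ are $O(n)$. From $y^2\ge2yz-z^2$ and Lemma \ref{lm:loc},
\[
n\cE_n^\circ(f^n)\ge\frac2n\sum c^\infty_{ab}y_{ab}z_{ab}-\frac1n\sum c^\infty_{ab}z_{ab}^2+o(1).
\]
By the ergodic theorem $n^{-1}\sum c^\infty_{ab}z_{ab}^2\to\kappa_R\int\psi^2$. In the first sum write $f_b^n-f_a^n=\sum_{a\le x<b}\nabla f^n_{x+1}$ and replace $\psi(a/n)$ by $\psi(x/n)$. By \eqref{const},
\[
\frac1n\sum c^\infty_{ab}y_{ab}z_{ab}=\kappa_R\sum_x\psi\Big(\frac xn\Big)\nabla f^n_{x+1}+O\Big(\frac1n\Big)\to\kappa_R\int\psi f' .
\]
Take the supremum over $\psi$ and let $R\to\infty$.

ii) Let $h$ and $\Phi$ be as in Lemma \ref{lm:corr} ii). For inner bonds define
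\[
\varphi_a^n=\varphi\Big(\frac{\xi_a}{\xi_n}\Big)-\frac1n\varphi'\Big(\frac{\xi_a}{\xi_n}\Big)\,h\circ\Theta_a ,
\]
and let $\varphi_0^n=\varphi(0)$, $\varphi_n^n=\varphi(1)$. Then $\varphi^n\to\varphi$ uniformly and, for large $n$,
\[
n|\varphi_b^n-\varphi_a^n|\le C(1+|\xi_b-\xi_a|).
\]
By \eqref{as} we may replace $c_{ab}$ by $c^\infty_{ab}$ in $n\cE^\circ_n(\varphi^n)$. For inner bonds with $b-a\le R$ we have, uniformly,
\[
n(\varphi_b^n-\varphi_a^n)=\varphi'(a/n)(\Phi_b-\Phi_a)+o(1).
\]
By the ergodic theorem the edges of length at most $R$ contribute $[\Phi]_R^2\int(\varphi')^2$ in the limit. The longer edges contribute at most $C\,\bE\sum_{b>R}c_{0b}^\infty(1+\xi_b)^2$, which vanishes as $R\to\infty$. Hence
\[
\limsup n\cE_n^\circ(\varphi^n)\le(\kappa+\eps)\int(\varphi')^2 .
\]
A diagonal choice, as $\eps\to0$, and part i) give the first claim. For the second one apply part i) to $\varphi^n+tf^n$, subtract $\kappa\int(\varphi')^2$, divide by $|t|$, and let $t\to0$ from either side.
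\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:normal}}

Fix masses for which \eqref{ini}, \eqref{as} and Proposition \ref{prop:Gamma} hold.

\subsubsection*{The stationary state}
Let $f^n$ be the minimizer defining $\cC_n^\circ$. Proposition \ref{prop:Gamma} ii), with $\varphi(u)=u$, gives $\limsup n\cC_n^\circ\le\kappa$. By part i) of that proposition, any limit point $f$ of $f^n$ satisfies $f(0)=0$, $f(1)=1$ and $\int(f')^2\le1$. Thus $f(u)=u$ and $n\cC_n^\circ\to\kappa$. Now \eqref{J} and \eqref{as} yield part iii) of the theorem. For either boundary condition they yield $J_n\to0$. Hence $\tau=\tau_0+(\tau_n-\tau_0)f^n$ converges uniformly to $T_{\rm ss}$, and part ii) follows from Lemma \ref{lm:LE}.

\subsubsection*{The resolvent}
For $\psi\in C[0,1]$ let $F_n=(1-n^2\cL)^{-1}\iota_n\psi$. Then $\|F_n\|\le\max|\psi|$ and
\begin{equation}\label{res}
BF_n+F_nB^*+2D_{\tau^n}=n^{-2}(F_n-\iota_n\psi).
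\end{equation}
Here $\tau^n$ is the bounded vector associated with $F_n$ as in \eqref{Sigma}, with $T_L=T_R=0$. For a vector $\phi$, the operator $W^*[\phi]:=\Pi W[\phi]\Pi$ solves $B^*W^*+W^*B+2D_\phi=0$. Multiply \eqref{res} by $W^*[\phi]$, take the trace and use \eqref{sumrule}. This gives
\begin{equation}\label{weak}
n\cE_n(\tau^n,\phi)+n\tilde\ga\sum_{a=0,n}\phi_a\big(\langle e_a,F_ne_a\rangle-\tau^n_a\big)
=\frac1{2n}\tr\big(W^*[\phi](\iota_n\psi-F_n)\big).
\end{equation}
Take $\phi=\tau^n$. The right side is then bounded. For finite $\mu$ the summands on the left equal $(2\mu-1)(\tau_a^n)^2$, while for $\mu=\infty$ we have $\tau_0^n=\tau_n^n=0$. So $n\cE_n^\circ(\tau^n)$ is bounded and the end values of $\tau^n$ tend to $0$.

Let $f\in H_0^1(0,1)$ be a limit point of $\tau^n$. By \eqref{res} and Lemma \ref{lm:LE},
\begin{equation}\label{Fn}
\|F_n-\iota_nf\|_2=o(\sqrt n)
\end{equation}
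along the corresponding subsequence. Next take $\phi=\varphi^n$ from Proposition \ref{prop:Gamma} ii), with $\varphi(0)=\varphi(1)=0$. The boundary terms and the edge $(0,n)$ drop out of \eqref{weak}. By Lemma \ref{lm:LE} we have $\|W^*[\varphi^n]-\iota_n\varphi\|_2=o(\sqrt n)$. In the limit,
\[
\kappa\int f'\varphi'=\int(\psi-f)\varphi .
\]
Thus $f=(1-\kappa\Delta)^{-1}\psi$, where $\Delta$ is the Dirichlet Laplacian, and \eqref{Fn} holds without passing to a further subsequence.

\subsubsection*{The evolution}
Equip the symmetric operators on $\cH_n$ with the norm $n^{-1/2}\|\cdot\|_2$. The maps $\iota_n$ are uniformly bounded on $L^2[0,1]$. We have shown that for each $f$ in the core $(1-\kappa\Delta)^{-1}C[0,1]$ there are $F_n$ with
\[
F_n-\iota_nf\to0,\qquad n^2\cL F_n-\iota_n(\kappa\Delta f)\to0 .
\]
For contraction semigroups this is the hypothesis of the Trotter--Kurtz theorem \cite[Theorem 1.6.1]{EK}. Its conclusion is that
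\[
\sup_{t\le t_*}\ n^{-1/2}\big\|e^{n^2t\cL}\iota_n\varphi-\iota_ne^{t\kappa\Delta}\varphi\big\|_2\to0,\qquad\varphi\in L^2[0,1].
\]
Since $\iota_n\varphi$ commutes with $\Pi$, the same is true for $\cL^*$. Finally,
\[
\tr\big(\iota_n\varphi\,\Sigma_n(n^2t)\big)=\tr(\iota_n\varphi\,\Sigma_n^{\rm ss})+\tr\big((\Sigma_n(0)-\Sigma_n^{\rm ss})\,e^{n^2t\cL^*}\iota_n\varphi\big).
\]
Divide by $2n$ and use \eqref{ini} and part ii). By the Hilbert--Schmidt bounds, the convergence of the initial and stationary profiles is uniform over compact sets of test functions in $L^2$. Hence the right side converges, uniformly for $t\le t_*$, to
\[
\int\varphi\,T_{\rm ss}+\int(T_{\rm ini}-T_{\rm ss})\,e^{t\kappa\Delta}\varphi=\int\varphi\,T(t,\cdot).
\]
The mean total energy is $O(n)$, so the cell averages of a continuous $\varphi$ can be replaced by the values $\varphi(x/n)$. This proves part i).\qed

\section{The anomalous current}\label{sec:anom}

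By \eqref{J} it suffices to prove the bounds of Theorem \ref{thm:anom} for $\cC_n$ in place of $J_n$.

\subsection{The upper bounds}

The trial function $\nu_a/\nu_n$ gives $\cC_n^\circ\le\nu_n^{-2}\cE_n^\circ(\nu)$. By \eqref{tailc},
\[
\bE\,\cE_n^\circ(\nu)\le Cn\sum_{N=2}^nN\Big(\frac{\log N}N\Big)^{3/\theta}.
\]
The sum is $O(1)$ for $\theta<3/2$, $O(\log^3n)$ for $\theta=3/2$, and $O(n^{2-3/\theta}\log^2n)$ for $\theta>3/2$. Together with \eqref{c0n} this gives all the upper bounds. For free ends we use that $2-3/\theta<1-1/\theta$.

\subsection{The lower bound for free ends}

The vector $X=(i\om-B)^{-1}d_n$ is forced only at the particle $n$. So it is $z$ times the solution $(U_x)$ from the proof of Proposition \ref{prop:tail}, for some $z\in\bbC$. The equation at the particle $n$ reads $z(s_n+\eta_nv_n)=-1$, where $(v_n,s_n)=U_n$. The velocity of the first particle is $z/\eta_0$. Hence $c_{0n}(\om)\ge c|U_n|^{-2}$. Also $|U_1|\le C$ for $\om\le1$. With $\Om=n^{-1/\theta}$, the Jensen inequality and Lemma \ref{lm:TM} i) give, for large $n$,
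\[
\bE\,\cC_n^{-1}\le\bE\,c_{0n}^{-1}\le\frac C{\Om^2}\int_0^\Om\bE|U_n|^2d\om\le Cn^{1/\theta}.
\]
This completes the proof of part iii) of Theorem \ref{thm:anom}.

\subsection{A spectral estimate of the Dirichlet form}

From now on the ends are clamped. Let $H$ be the Gram matrix $H_{ab}=\langle d_a,d_b\rangle$, so that
\[
\langle f,Hf\rangle=\sum_{x=1}^n\frac{|\nabla f_x|^2}{m_x},\qquad f\in\bbC^{n+1}.
\]
We have $H=GG^*$, where $G$ maps a velocity vector $v$ to $(v_{a+1}-v_a)_a$. Let $\phi_0,\dots,\phi_n$ be real orthonormal eigenvectors of $H$, with eigenvalues $\om_j^2$, where $0=\om_0<\om_1\le\dots\le\om_n\le C$. Subscripts $jk$ denote matrix elements in this basis, and $f$ acts by multiplication.

\begin{lemma}\label{lm:spec}
Let $\lambda_{jk}=(\om_j-\om_k)^2+\om_j^2\om_k^2$. For any real $f$,
\[
\sum_{j\ne k}\frac{|[H,f]_{jk}|^2}{\lambda_{jk}}\le C\,\cE_n(f).
\]
\end{lemma}

\begin{proof}
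We compare the chain with the one in which $g_a$ is replaced by $g_a'=|d_a|^2$, that is, $\eta_a'=1$. Objects related to the latter are primed. Let $W=W[f]$ and $\delta_a=We_a-f_ae_a$. The equation for $W$ reads
\[
[A,W]=\sum_ag_a(e_a\otimes\delta_a+\delta_a\otimes e_a).
\]
By \eqref{sumrule} we have $\sum_ag_af_a\langle e_a,\delta_a\rangle=-\cE_n(f)$. So, for symmetric $Z$,
\[
\tfrac12\tr(Z[A,W])=\sum_ag_a\langle Ze_a-f_ae_a,\delta_a\rangle-\cE_n(f).
\]
The left side is antisymmetric in the pair $(Z,W)$. The choice $Z=W$ gives $\cE_n(f)=\sum_ag_a|\delta_a|^2$. Take now $Z=W'[f]$ and add the identity with the two chains interchanged. We get
\[
\cE_n(f)+\cE_n'(f)=\sum_a(g_a+g_a')\langle\delta_a,\delta_a'\rangle\le C\,\cE_n(f)^{1/2}\cE_n'(f)^{1/2}.
\]
Hence $\cE_n'(f)\le C\cE_n(f)$.

In the primed chain $D'=G^*G$, so the normal modes decouple:
\[
\langle d_a,e^{tB'}d_b\rangle=\sum_{j\ge1}\om_j^2\phi_j(a)\phi_j(b)\,\dot y_j(t).
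\]
Here $\ddot y_j+\om_j^2\dot y_j+\om_j^2y_j=0$, $y_j(0)=0$ and $\dot y_j(0)=1$. Write $S=\om_j^2+\om_k^2$, $P=\om_j^2\om_k^2$ and $E=\om_j^2-\om_k^2$. Integrating the derivatives of $y_jy_k$, $y_j\dot y_k$, $\dot y_jy_k$ and $\dot y_j\dot y_k$ over $(0,\infty)$ we find
\[
\int_0^\infty\dot y_j\dot y_k\,dt=\frac{2P}{E^2+2PS},\qquad j,k\ge1 .
\]
Also $\sum_ag_a'f_a^2=\tr(Hf^2)=\frac12\sum_{j,k}Sf_{jk}^2$ and $S^2-4P=E^2$. Therefore
\[
\cE_n'(f)=\sum_{(j,k)\ne(0,0)}\Big(\frac S2-\frac{4P^2}{E^2+2PS}\Big)f_{jk}^2
=\frac12\sum_{j\ne k}\frac{S+2P}{E^2+2PS}\,|[H,f]_{jk}|^2 .
\]
It remains to note that $E^2/S+2P\le2\lambda_{jk}$.
\end{proof}

\subsection{Wave packets}

Fix $K\ge1$. A \emph{window} of scale $L\in\{1,2,4,\dots\}$ is a non-random function $\chi:\bbZ\to[0,1]$ with the following properties. It vanishes outside $\{1,\dots,n-1\}$ and satisfies $|\nabla\chi|\le K/L$. Its support and the neighbours of the support lie in an interval $I_\chi\subset[0,n]$ of at most $KL$ points. A finite family of windows is \emph{admissible} if each point belongs to at most $K$ intervals of any given scale. Below the constants may depend on $K$.

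\begin{prop}\label{prop:Thomson}
Consider an admissible family of windows $\chi$, with scales $L_\chi$, and real numbers $\alpha_\chi$. Put $\eps_x=1-\sum_\chi\alpha_\chi\chi_{x-1}\chi_x$. Then
\[
\bE\,\cC_n^{-1}\le C\Big(\sum_\chi\alpha_\chi^2L_\chi^{3/\theta-1}+\sum_{x=1}^n\eps_x^2\Big).
\]
\end{prop}

\begin{proof}
Let $\Om_L=c_0L^{-1/\theta}$, where $c_0=\min(\om_*,K^{-1})$. Fix a scale $L$ and $\om\in[\Om_L/2,\Om_L]$. For each window of this scale let $U_x=(v_x,s_x)$ solve \eqref{rec} with $\eta_a\equiv0$ and with the value $(1,1)$ at the left end of $I_\chi$. By \eqref{flux} we have $Q(U_x)\equiv1$. Put
\[
\psi^\chi=\chi s,\qquad N_\chi(\om)=\frac1L\sum_{x\in I_\chi}|U_x|^2,\qquad\Delta_\chi f=\sum_x\chi_{x-1}\chi_x\nabla f_x .
\]
Lemma \ref{lm:TM} i) gives $\bE N_\chi(\om)^2\le C$. From \eqref{rec} we get $m_x^{-1}{\rm Im}(\bar s_{x-1}s_x)=\om$. Hence
\begin{equation}\label{signal}
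|\langle\psi^\chi,[H,f]\psi^\chi\rangle|=2\om\,|\Delta_\chi f| .
\end{equation}
Again by \eqref{rec},
\[
(H-\om^2)\psi^\chi=Gy+\om y',\qquad y_x=-\frac{s_{x-1}\nabla\chi_x}{m_x},\quad y'_a=-iv_{a+1}\nabla\chi_{a+1}.
\]
Both $(\sqrt H+\om)^{-1}G$ and $\om(\sqrt H+\om)^{-1}$ have norm at most one. Consider the operator $\rho=1+L^2(\sqrt H-\om)^2$, with eigenvalues $\rho_j$. By the bounded overlap of the intervals, for all complex $z_\chi$,
\[
\Big|\rho^{1/2}\sum_{L_\chi=L}z_\chi\psi^\chi\Big|^2\le CL\sum_{L_\chi=L}|z_\chi|^2N_\chi(\om).
\]
In other words, the matrix $V$ with the columns $(LN_\chi)^{-1/2}\rho^{1/2}\psi^\chi$ has norm at most $C$. Estimate the diagonal of $V^*\rho^{-1/2}[H,f]\rho^{-1/2}V$ by the Hilbert--Schmidt norm of this matrix. By \eqref{signal},
\[
\sum_{L_\chi=L}\frac{\om^2(\Delta_\chi f)^2}{L^2N_\chi(\om)^2}\le C\sum_{j\ne k}\frac{|[H,f]_{jk}|^2}{\rho_j\rho_k}.
\]
Since $\om^4\le L^{-2}$ and the $\om_j$ are bounded, we have $\lambda_{jk}\le CL^{-2}\max(\rho_j,\rho_k)$. Therefore
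\begin{equation}\label{onefreq}
\sum_{L_\chi=L}\frac{\om^2(\Delta_\chi f)^2}{N_\chi(\om)^2}\le C\sum_{j\ne k}\frac{|[H,f]_{jk}|^2}{\lambda_{jk}}\Big(\frac1{\rho_j}+\frac1{\rho_k}\Big).
\end{equation}

We multiply \eqref{onefreq} by $L$, integrate over $\om$ and sum over the scales. For each $j$,
\[
\sum_L\int_{\Om_L/2}^{\Om_L}\frac{L\,d\om}{1+L^2(\om-\om_j)^2}\le C .
\]
Indeed, each term is at most $\pi$, and $\om_j\in[\Om_L/4,2\Om_L]$ only for a bounded number of scales. The remaining terms are at most $8/(L\Om_L)$, which is summable because $\theta>1$. Let $Z_\chi$ be the average of $N_\chi(\om)^2$ over $[\Om_L/2,\Om_L]$, so that $\bE Z_\chi\le C$. The Jensen inequality and Lemma \ref{lm:spec} yield
\[
\sum_\chi L_\chi^{1-3/\theta}\,\frac{(\Delta_\chi f)^2}{Z_\chi}\le C\,\cE_n(f).
\]
Finally, $f_n-f_0=\sum_\chi\alpha_\chi\Delta_\chi f+\sum_x\eps_x\nabla f_x$. By the Cauchy--Schwarz inequality and \eqref{ell},
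\[
(f_n-f_0)^2\le C\,\cE_n(f)\Big(\sum_\chi\alpha_\chi^2L_\chi^{3/\theta-1}Z_\chi+\sum_x\eps_x^2\Big).
\]
Apply this to the minimizer defining $\cC_n$ and take the expectation.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:anom}}

Let $\beta(y)=\cos(\pi y/2)$ for $|y|\le1$ and $\beta(y)=0$ otherwise. Then $\sum_{i\in\bbZ}\beta^2(y-i)=1$. If the squares of some windows add up to one at $x-1$ and at $x$, then
\begin{equation}\label{pu}
1-\sum_\chi\chi_{x-1}\chi_x=\frac12\sum_\chi(\nabla\chi_x)^2 .
\end{equation}

For $\theta>3/2$ take the non-zero functions among
\[
\chi^i_a=\beta\Big(\log_2\frac a{n-a}-i\Big),\qquad0<a<n,\quad i\in\bbZ,
\]
all with $\alpha_\chi=1$. They form an admissible family, with scales comparable to $n2^{-|i|}$ and with $K$ independent of $n$. By \eqref{pu} we have $|\eps_x|\le C\min(x,n+1-x)^{-2}$. Proposition \ref{prop:Thomson} gives $\bE\,\cC_n^{-1}\le Cn^{3/\theta-1}$, which proves the lower bound in part ii).

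For $\theta=3/2$ take all the scales $L\in[n^{1/4},n^{1/2}]$. Their number $k$ is of order $\log n$. For each of them take the windows $\beta(a/L-i)$, $1\le i\le n/L-1$, with $\alpha_\chi=1/k$. We have $|\eps_x|\le1$ everywhere. By \eqref{pu}, $|\eps_x|\le Cn^{-1/2}$ when $x$ is farther than $3\sqrt n$ from both ends. Hence
\[
\bE\,\cC_n^{-1}\le C\Big(\frac nk+\sqrt n\Big)\le\frac{Cn}{\log n}.
\]
This proves the lower bound in part i).\qed

\section{Proofs of Lemmas \ref{lm:damp} and \ref{lm:TM}}

\subsection{Proof of Lemma \ref{lm:damp}}\label{sec:pf1}

Let $X=(r,v)\in\cH_n$ and let $s$ be as in \eqref{B}. Then $(s_a-r_a)^2\le C\langle X,DX\rangle$ and $|s|\le C|X|$. The square of the positive part of $s$ varies along the chain by at most $2|s||\nabla s|$, and so does the square of the negative part. For both boundary conditions $\min r_a\le0\le\max r_a$. It follows that
\begin{equation}\label{sob}
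\max_ar_a^2\le C\big(\langle X,DX\rangle+|X||\nabla s|\big).
\end{equation}

i) We have $\langle X,DX\rangle\le|X||BX|$ and $|\nabla s|\le C|BX|$. Also $v_1^2\le C\langle X,DX\rangle$, and the increments of $v$ over the inner bonds are coordinates of $BX$. Together with \eqref{sob} this gives
\begin{equation}\label{nash}
\max_ar_a^2+\max_xv_x^2\le C|X||BX| .
\end{equation}
Along $X(t)=e^{tB}X$, summation by parts in \eqref{B} shows that
\[
\frac d{dt}\Big(\sum_xm_xv_x\dot v_x+\frac12\langle X(t),DX(t)\rangle\Big)=\sum_xm_x\dot v_x^2-\sum_a\dot r_a^2 .
\]
The expression in parentheses is bounded by $C|X|^2$. Furthermore,
\[
\int_0^\infty\sum_a\dot r_a^2\,dt\le C\int_0^\infty\langle X(t),DX(t)\rangle dt\le C|X|^2 .
\]
Hence $\int_0^\infty|BX(t)|^2dt\le C|X|^2$. The function $|BX(t)|=|e^{tB}BX|$ does not increase, so $|BX(t)|\le Ct^{-1/2}|X|$. By \eqref{nash}, every coordinate of $e^{tB}X$ is at most $Ct^{-1/4}|X|$ in absolute value. Thus every row of $e^{tB}$ has squared norm at most $Ct^{-1/2}$. Both claims follow, because $|e^{tB}e_a|=|e^{tB^*}e_a|$.

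ii) Let $w\in\cH_n$ be defined by $\langle w,X\rangle=r_a$. Then $Bw=-d_a$ and $Dw=0$. With $X_z=(z-B)^{-1}w$ we have $|d_a|Y_\om=w-i\om X_{i\om}$. Consequently
\[
|d_a|^2\langle Y_\om,DY_\om\rangle=\om^2\langle X_{i\om},DX_{i\om}\rangle=\om^2p(i\om),\qquad p(z):=\re\langle w,X_z\rangle .
\]
The function $p$ is harmonic and non-negative in the closed right half-plane, and it vanishes at infinity. By the Poisson formula $\int_0^\Om p(i\om)d\om\le2\pi\Om\,p(\Om)$. For the real vector $X_\Om=(r,v)$ we have
\[
p(\Om)=r_a=\Om|X_\Om|^2+\langle X_\Om,DX_\Om\rangle,\qquad\nabla s_x=\Om m_xv_x .
\]
So \eqref{sob} gives $p(\Om)^2\le Cp(\Om)$, that is, $p(\Om)\le C$. This proves the claim.\qed

\subsection{Proof of Lemma \ref{lm:TM}}\label{sec:pf2}

\subsubsection{The matrix of one cycle}
Let $K_m=\left(\begin{smallmatrix}0&1\\ m&0\end{smallmatrix}\right)$. The group $e^{itK_m}$ preserves the form $m|v|^2+|s|^2$. In particular $R_t=e^{itK_1}$ is unitary and $2\pi$-periodic. We have $M_x=e^{i\om K_{m_x}}+O(\om^2)$, also when $\eta_a\equiv0$. Hence the product over $k\le\om^{-2}$ consecutive sites of mass $m$ equals $e^{i\om kK_m}+O(\om^2k)$. In particular it is bounded.

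For a cycle with run lengths $\ell,\ell'$ and matrix $\sM$ put
\[
\sM^0=e^{i\om\ell'K_{1+\sigma}}e^{i\om\ell K_{1-\sigma}},\qquad
\hat\sM=\begin{cases}\sM,&\text{if }\Lambda\le\om^{-2},\\ \sM^0,&\text{if }\Lambda>\om^{-2}.\end{cases}
\]
These matrices lie in a fixed compact subset of $SL_2(\bbC)$. They satisfy $\|\hat\sM-\sM^0\|\le C\om^2\Lambda$ and $\|\hat\sM-I\|\le C\min(\om\Lambda,1)$. Also,
\[
\sM^0=I+i\om(\ell K_{1-\sigma}+\ell'K_{1+\sigma})+O\big(\min(\om\Lambda,\om^2\Lambda^2)\big).
\]
Since $1<\theta<2$, assumption \eqref{tail} gives
\begin{equation}\label{mom}
\bE\|\hat\sM-\sM^0\|\le C\om^2,\quad\bE\|\hat\sM-I\|^2\le C\om^\theta,\quad\bE\hat\sM=I+i\om\bar\Lambda K_1+O(\om^\theta).
\end{equation}

Let $F$ be a smooth function on $\bbC^2\setminus\{0\}$, positively homogeneous of a fixed degree. Write $\partial F(U)=\frac d{dt}F(R_tU)|_{t=0}$. By the Taylor formula and \eqref{mom},
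\begin{equation}\label{gen}
\big|\bE F(\hat\sM U)-F(U)-\om\bar\Lambda\,\partial F(U)\big|\le C\om^\theta\|F\|_{C^2},\qquad|U|=1 .
\end{equation}
Here and below the $C^2$ norms are taken over $\{1/2\le|U|\le2\}$.

\subsubsection{Proof of part i)}
For $F(U)=|U|^4$ we have $\partial F=0$. By \eqref{gen} the sequence $(1+C\om^\theta)^{-i}|\hat\sM_i\cdots\hat\sM_1U|^4$ is a supermartingale. Number the cycles starting from the first renewal bond not smaller than $y$. Let $N$ be the index of the first of these cycles that ends beyond $y+k$. It is a stopping time and $N\le k+1$.

Since $k\le\om^{-2}$, the incomplete cycles in $M_{y+k}\cdots M_{y+1}$ contribute bounded factors, and the complete ones satisfy $\sM_i=\hat\sM_i$. Also $\|\hat\sM_N^{-1}\|\le C$. So the norm of the product is at most $C\|\hat\sM_N\cdots\hat\sM_1\|$. By optional stopping, applied to two basis vectors $U$, its fourth moment is at most $C(1+C\om^\theta)^{k+1}\le C$.

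\subsubsection{Proof of part ii)}
Take now $F(U)=|U|^{-1/2}$ and let
\[
h(U)=\bE F(\hat\sM U)-F(U),\qquad\bar h(U)=\frac1{2\pi}\int_0^{2\pi}h(R_tU)dt .
\]
The function $(M,U)\mapsto F(MU)$ is smooth. The expansion in $M$ that gave \eqref{gen} therefore applies to its $U$-derivatives as well. Since $\partial F\equiv0$, we obtain $\|h\|_{C^2}\le C\om^\theta$.

We claim that for small $\om$
\begin{equation}\label{hbar}
\bar h\le-c\,\om^\theta F .
\end{equation}
Conjugation by ${\rm diag}(1,i)$ turns $\sM^0$ into a real matrix and $R_t$ into a rotation. Let $e^{\pm\alpha/2}$, $\alpha\ge0$, be the singular values of $\sM^0$. For a complex unit vector $U$ we then have
\[
|\sM^0R_tU|^2=\cosh\alpha+b\sinh\alpha\,\cos(2t+t_0)
\]
with some $b\in[0,1]$ and $t_0\in\bbR$. The mean over $t$ of the reciprocal of this expression is $(\cosh^2\alpha-b^2\sinh^2\alpha)^{-1/2}\le1$. By the Jensen inequality the mean of $F(\sM^0R_tU)$ is at most $1$. It is strictly smaller if $\alpha>0$, since then either $b<1$ or the function is not constant. By compactness it is at most $1-c$ whenever $\alpha$ exceeds a fixed $\alpha_0>0$.

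Now $\|\sM^0\|_2^2=2\cosh\alpha$, and
\[
\|e^{itK_m}\|_2^2=2+(m^{1/2}-m^{-1/2})^2\sin^2(t\,m^{1/2}).
\]
Consider the event that the light run has length in $[1/(2\om),1/\om]$ and the heavy run has length at most $\om^{-1/2}$. For small $\om$ we have $\alpha\ge\alpha_0$ on this event, with $\alpha_0>0$ independent of $\om$. By \eqref{tail} the event has probability at least $c\,\om^\theta$. Replacing $\hat\sM$ by $\sM^0$ changes $\bar h$ by at most $C\om^2F$, see \eqref{mom}. As $\theta<2$, claim \eqref{hbar} follows.

Define the corrector
\[
F_1(U)=\frac1{2\pi\om\bar\Lambda}\int_0^{2\pi}(\pi-t)\,h(R_tU)dt .
\]
It is homogeneous of degree $-1/2$ and satisfies $\om\bar\Lambda\,\partial F_1=\bar h-h$ and $\|F_1\|_{C^2}\le C\om^{\theta-1}$. For small $\om$ the function $V=F+F_1$ lies between $F/2$ and $2F$. Applying \eqref{gen} to $F_1$ we get
\[
\bE V(\hat\sM U)-V(U)\le\bar h(U)+C\om^{2\theta-1}F(U).
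\]

It remains to restore the long cycles. If $Q(U)\ge0$, then \eqref{flux} and \eqref{two1} give $|\sM U|^2\ge Q(\sM U)\ge c\,\om^4|U|^2$. So $V(\sM U)\le C\om^{-1}F(U)$. The event $\Lambda>\om^{-2}$ has probability at most $C\om^{2\theta}$. Therefore, by \eqref{hbar},
\[
\bE V(\sM U)\le V(U)-c\,\om^\theta F(U)+C\om^{2\theta-1}F(U)\le(1-c'\om^\theta)V(U)
\]
for small $\om$, because $\theta>1$. By \eqref{flux} the cone $\{Q\ge0\}$ is invariant under $\sM$. Iterating the last inequality over independent cycles we obtain part ii).\qed

\end{document}
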